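\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tcolorbox}
\usepackage[colorlinks]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{con}[thm]{Construction}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{ach}[thm]{Achtung!}
\newtheorem*{structure*}{Structure}

\newcommand\Set{\mathbf{Set}}
\newcommand\Mod{\mathsf{Mod}}
\newcommand\Las{\mathsf{Las}}
\newcommand\Lin{\mathsf{Lin}}
\newcommand\EM{\mathsf{EM}}
\newcommand\Sc{\mathsf{S}}
\newcommand\pt{\mathsf{pt}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Autf{\operatorname{Autf}}
\newcommand\tp{\operatorname{tp}}
\newcommand\M{\mathbb{M}}
\newcommand\U{\mathbb{U}}
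\newcommand\ca{\mathcal{A}}
\newcommand\ce{\mathcal{E}}
\newcommand\ck{\mathcal{K}}

\title{Scott topoi and Lascar groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the Scott topos of the category of models of a countable complete first-order theory. Its double negation subtopos is always the topos of continuous actions of the automorphism group of a monster model, topologized by Lascar strong automorphisms. For a large class of $\omega$-categorical theories, including the stable ones and those with an $\omega$-categorical Ramsey expansion, this is the whole Scott topos, and the classifying topos is recovered from its points exactly when the Lascar groups over finite sets are finite. We deduce that the Scott adjunction is not idempotent. We also show that no tail of an abstract elementary class with arbitrarily large models is the category of points of a topos.
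\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A space has an order of specialization, and sometimes this order remembers the topology. One dimension higher, a topos has a category of points, and the attempt to rebuild the topos from it is the \textbf{Scott adjunction} of Di Liberti and Henry \cite{DL,Henry},
\[ \Sc : \mathrm{Acc}_\omega \leftrightarrows \mathrm{Topoi} : \pt. \]
The Scott topos $\Sc(\ca)$ of an accessible category with directed colimits consists of the functors $\ca\to\Set$ that preserve them. The basic question is when the counit $\epsilon:\Sc\,\pt(\ce)\to\ce$ is an equivalence. For a classifying topos, this asks whether every construction on models that commutes with directed colimits is definable.

In \cite{DL} the question is reduced to deciding whether a certain functor is a \emph{topological embedding}, and it is pointed out that a satisfactory theory of such functors is missing. Beyond presheaf topoi and the reflective case treated there, little has been computed. Forssell settled regular theories \cite{Forssell}. Henry treated infinite sets, indicated the analogous results for vector spaces and algebraically closed fields, and left open which assumptions such a computation needs in general \cite[Sec.~5]{Henry}.

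We address this problem for classical first-order theories, where the answer comes from Galois theory. To a theory $T$ we attach an atomic topos $\Las(T)$, its \textbf{Lascar topos}, built from Lascar's groups of strong automorphisms. The paper studies the two geometric morphisms
\[ \Las(T) \xrightarrow{\ q\ } \Sc(\Mod\, T) \xrightarrow{\ \epsilon\ } \Set[T]. \]

\begin{tcolorbox}
\begin{thm*}[\ref{boolean}, \ref{compute}, \ref{counit}]
Let $T$ be a countable complete theory.
\begin{enumerate}
\item $q$ is the inclusion of the double negation subtopos.
\item If $T$ is a reduct of an $\omega$-categorical theory with invariant extensions (Definition \ref{inv}), then $q$ is an equivalence.
\item If $\epsilon$ is an equivalence, then $T$ is $\omega$-categorical and its Lascar groups over finite sets are finite. The converse holds for the theories in (2). It holds for all theories if one only considers functors that preserve monomorphisms.
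\end{enumerate}
\end{thm*}
\end{tcolorbox}

The hypothesis in (2) covers every stable $\omega$-categorical theory and every reduct of an $\omega$-categorical Ramsey structure. We do not know whether it can be weakened to $\omega$-categoricity alone.

\subsection*{Idempotency}
The categorified Isbell adjunction is idempotent \cite{DL}. We prove that the Scott adjunction is not: its unit fails to be full at the category of points of a Boolean coherent topos. We also answer Henry's question whether the Scott topos of a poset must be localic \cite[Sec.~2]{Henry}. It need not be.

\subsection*{Relevance and earlier work}
A topos with enough points can always be rebuilt from its points once they are equipped with ultraproducts or their virtual analogue \cite{Makkai,Saadia,Hamad,GMT}. Here we are given the bare category.

The closest earlier work is Lascar's \cite{Lascar}. He introduced strong automorphisms to study this very category, and showed that $\omega$-categorical $G$-finite theories can be reconstructed from it; see \cite{MP} for later developments on monoids. Our Theorem \ref{support} and the last sentence of (3) should be read as functorial forms of his result, and we do not claim the reconstruction of such theories as new. That the Lascar group is the fundamental group of $\Mod\,T$ is a theorem of Campion, Cousins and Ye \cite{CCY}. It describes the locally constant objects of the topos that we compute.

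The Scott adjunction first appeared in Henry's answer to a question of Rosick\'y: uncountable sets and injections are not the points of any topos. We show that the same happens for \emph{every} abstract elementary class with arbitrarily large models (Theorem \ref{tails}).

\begin{structure*}
There are four sections.
\begin{enumerate}
\item[\S\ref{sec1}] We give a practical criterion for the counit to be an equivalence, valid for arbitrary topoi with enough points, and apply it to abstract elementary classes.
\item[\S\ref{sec2}] We define the Lascar topos and identify it inside the Scott topos.
\item[\S\ref{sec3}] We compute the whole Scott topos and characterize the theories it recovers.
\item[\S\ref{sec4}] We settle idempotency and the case of posets.
\end{enumerate}
\end{structure*}

\subsection*{Notations and conventions}
\begin{enumerate}
\item A functor is \emph{finitary} if it preserves directed colimits. We write $fx$ for $F(f)(x)$. The unit and counit of the Scott adjunction are $\eta$ and $\epsilon$.
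\item $T$ is a countable complete first-order theory, possibly many-sorted, with infinite models. Embeddings of models and submodels are elementary.
\item $\Mod\,T$ is the category of models and embeddings. It is the category of points of $\Set[T]$, the classifying topos of the Morleyization of $T$. Every object of $\Set[T]$ is covered by definable sets, and every subobject of a definable set is a union of definable subsets.
\item $\bar A$ is the algebraic closure of $A$ in $T^{\mathrm{eq}}$.
\item $\M$ is a fixed $\aleph_1$-saturated and strongly $\aleph_1$-homogeneous model of $T$, and $G=\Aut(\M)$. In proofs, $\U\succ\M$ is as saturated and homogeneous as needed. \emph{Small} means small relative to $\U$, and a \emph{global type} is a complete type over $\U$.
\end{enumerate}

\section{Kat\v{e}tov functors and topological embeddings}\label{sec1}

\subsection{A criterion}

Let $\ck$ be a finitely accessible category, and let $\ca\subseteq\ck$ be a full subcategory closed under directed colimits. The following notion is adapted from Kubi\'s and Ma\v{s}ulovi\'c \cite{KM}.

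\begin{defn}[Kat\v{e}tov functor]
A Kat\v{e}tov functor is a finitary functor $R:\ck\to\ca$ with a natural transformation $\alpha_X:X\to RX$. A \emph{tower} is the colimit of a chain $RX\to R^2X\to\cdots$ whose maps are the $\alpha_{R^nX}$. We call $R$ \emph{generating} if $\ca$ is the closure of the towers under directed colimits and retracts.
\end{defn}

\begin{con}[Extending a functor]
For a finitary $F:\ca\to\Set$ and $X\in\ck$, let $F'(X)$ be the equalizer of
\[ F(\alpha_{RX}),\ F(R\alpha_X)\ :\ F(RX)\rightrightarrows F(RRX). \]
Then $F':\ck\to\Set$ is finitary, and $F\mapsto F'$ preserves finite limits. By naturality of $\alpha$, the maps $F(\alpha_N)$ define a natural transformation $F\to F'|_\ca$.
\end{con}

\begin{prop}\label{extend}
The map $F(N)\to F'(N)$ is bijective for every tower $N$. If $R$ is generating, then $F\cong F'|_\ca$.
\end{prop}
\begin{proof}
Let $N$ be the colimit of the objects $X_n=R^nX$. Consider the chain
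\[ F(X_1)\to F'(X_1)\subseteq F(X_2)\to F'(X_2)\subseteq F(X_3)\to\cdots. \]
The composite $F(X_n)\to F(X_{n+1})$ is $F(\alpha_{X_n})$. The composite $F'(X_n)\to F'(X_{n+1})$ is the restriction of $F(\alpha_{RX_n})$. On the equalizer this agrees with $F(R\alpha_{X_n})$, so it is $F'(\alpha_{X_n})$. Hence the colimit of the chain is both $F(N)$ and $F'(N)$. Finally, the objects at which $F\to F'|_\ca$ is bijective are closed under directed colimits and retracts.
\end{proof}

\begin{thm}[The Kat\v{e}tov criterion]\label{criterion}
Let $\ce$ be a topos with enough points and $i:\ce\to\Set^C$ a geometric embedding. If $\pt(\ce)\subseteq\pt(\Set^C)$ has a generating Kat\v{e}tov functor, then $\epsilon_\ce$ is an equivalence.
\end{thm}
\begin{proof}
Put $\ca=\pt(\ce)$ and $\ck=\pt(\Set^C)$. Identify $\Set^C$ with $\Sc(\ck)$, so that $\epsilon^*i^*P=P|_\ca$. The functor $\epsilon^*$ is faithful and conservative because $\ce$ has enough points. It is essentially surjective by Proposition \ref{extend}.

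For fullness, note that the map $u_P:P\to(P|_\ca)'$ induced by $\alpha$ restricts on $\ca$ to the isomorphism of Proposition \ref{extend}. So $i^*u_P$ is invertible. Any $\varphi:P|_\ca\to Q|_\ca$ is then the image under $\epsilon^*$ of $(i^*u_Q)^{-1}\circ i^*\varphi'\circ i^*u_P$.
\end{proof}

By the characterization in \cite[Sec.~4]{DL}, it follows that $\pt(i)$ is a topological embedding.

\begin{exa}[Fra\"iss\'e classes]\label{fraisse}
Let $C$ be a Fra\"iss\'e class in a countable language, and let $\ce$ be the topos of sheaves on $C^{\mathrm{op}}$ for the atomic topology. Its points are the directed unions of copies of the Fra\"iss\'e limit, and each of them is conservative. Any Kat\v{e}tov functor that preserves countability is generating, because a countable tower is the Fra\"iss\'e limit. Iterating $\omega$ times a Kat\v{e}tov functor in the sense of \cite{KM} gives such a functor. So the counit is an equivalence for graphs, posets, tournaments, Boolean algebras and rational metric spaces.

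For sets, $RX=X\sqcup\omega$ recovers Henry's theorem on the Schanuel topos. For linear orders one can take the lexicographic product $RL=(L+1)\times\mathbb Q$, with $\alpha(l)=(l,0)$.
\end{exa}

\subsection{Tails of abstract elementary classes}

\begin{thm}\label{tails}
Let $\mathbf K$ be an abstract elementary class with arbitrarily large models, and let $\lambda>\mathrm{LS}(\mathbf K)$. The category $\mathbf K_{\geq\lambda}$ of its models of size at least $\lambda$ is not equivalent to the category of points of a topos.
\end{thm}
\begin{proof}
We use Ehrenfeucht--Mostowski models \cite[Ch.~8]{Baldwin}. There is a finitary functor $\EM$ from infinite linear orders to $\mathbf K$ with $L\subseteq\EM(L)$. Every element of $\EM(L)$ has the form $t(\bar l)$, where $\bar l$ is a finite tuple from $L$ and $t$ is one of at most $\mathrm{LS}(\mathbf K)$ terms, and $\EM(f)$ sends $t(\bar l)$ to $t(f\bar l)$.

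Let $\Lin$ be the category of linear orders and embeddings, and $\mathcal D\subseteq\Lin$ that of dense orders without endpoints. Let $i:\mathcal S\to\Sc(\Lin)$ be the atomic subtopos, so that $\pt(\mathcal S)=\mathcal D$. Fix $\Lambda\in\mathcal D$ of size $\lambda$, with a base point. Then $RL=(L+1)\times\Lambda$ is a Kat\v{e}tov functor for $\mathcal D_{\geq\lambda}\subseteq\Lin$. Below, towers are those of $R$.

Suppose $\mathbf K_{\geq\lambda}=\pt(\ce)$. For $X\in\ce$ and $L\in\mathcal D_{\geq\lambda}$, let $F_X(L)$ be the stalk of $X$ at $\EM(L)$. The functor $c^*:\ce\to\mathcal S$ given by $X\mapsto i^*F_X'$ preserves finite limits. By Proposition \ref{extend}, its composite with the stalk at a tower $L$ is the stalk at $\EM(L)$. Since points of $\mathcal S$ are conservative, $c^*$ also preserves colimits. It therefore induces a finitary functor $E:\mathcal D\to\mathbf K_{\geq\lambda}$, isomorphic to $\EM$ on the full subcategory of towers.

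By Proposition \ref{extend} and Example \ref{fraisse}, the underlying set functor of $E$ extends to a finitary functor on $\Lin$. So for each $m\in E(\mathbb Q)$ there is a finite $s\subseteq\mathbb Q$ such that $fm$ depends only on $f|_s$. Embed $\mathbb Q$ in a tower $L$, and write $m=t(\bar l)$ in $E(L)=\EM(L)$.

We claim that $s$, $t$ and the order type of $\bar l$ over $s$ determine $m$. Let $m'=t(\bar l')$ have the same data. By amalgamation there are embeddings $f,g$ of $L$ into a tower which agree on $s$ and satisfy $f\bar l=g\bar l'$. Then $fm=gm'=fm'$, so $m=m'$. Hence $|E(\mathbb Q)|\leq\mathrm{LS}(\mathbf K)<\lambda$, a contradiction.
\end{proof}

\section{The Lascar topos}\label{sec2}

Kat\v{e}tov functors do not always exist. In this section we determine what the Scott topos sees of an arbitrary first-order theory.

\subsection{Strong automorphisms}

\begin{defn}[Lascar group \cite{Lascar}]
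For finite $A\subseteq\M$, let $\Autf(A)$ be the subgroup of $G$ generated by the groups $\Aut(\M/K)$, where $K$ ranges over the countable submodels containing $A$. It is normal in $\Aut(\M/A)$, and the quotient is the \emph{Lascar group} of $T$ over $A$.
\end{defn}

\begin{defn}[Lascar topos]
The subgroups $\Autf(A)$ form a downward directed family closed under conjugation, so they define a group topology on $G$. The Lascar topos $\Las(T)$ is the topos of continuous $G$-sets for this topology. Its objects are the $G$-sets in which every element is fixed by some $\Autf(A)$.
\end{defn}

\begin{rem}[Reduction to countable models]\label{countable}
Let $F:\Mod\,T\to\Set$ be finitary. Each element of $F(N)$ comes from a countable submodel of $N$, and each equality between such elements already holds in a countable submodel. In particular $F(\M)\to F(\U)$ is injective, because every countable extension of a countable $K\prec\M$ embeds in $\M$ over $K$.
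\end{rem}

\subsection{Finite supports}

Fix a finitary $F:\Mod\,T\to\Set$. For finite $A$, call $z\in F(\U)$ \emph{$A$-bounded} if it is fixed by $\Aut(\U/K)$ for every small model $K\supseteq A$. This property is invariant under $\Aut(\U/A)$.

The next proposition is a form of Hanson's full existence theorem for bounded ultraimaginary independence \cite{Hanson}. We include a short proof, inspired by his tree argument.

\begin{prop}[Separation]\label{separation}
Let $M,M'\prec\U$ be small models containing the finite set $A$. There is an embedding $h:M\to\U$ over $A$ such that every element of $F(\U)$ that comes both from $h(M)$ and from $M'$ is $A$-bounded.
\end{prop}
\begin{proof}
Let $Y$ be the set of elements of $F(M)$ whose image in $F(\U)$ is not $A$-bounded. We regard embeddings $M\to\U$ over $A$ as tuples. Call a small nonempty set $B$ of them \emph{uniform} if its members all have the same type over some small model $K\supseteq A$.

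In that case, let $K'$ be any small model containing $A$. Since $\tp(K'/K)$ has a coheir, there is $\tau\in\Aut(\U/K)$ such that $\tp(\tau K'/KB)$ is finitely satisfiable in $K$. It follows that
\[ \text{the members of $B$ have the same type over } \tau K'. \tag{$*$} \]
Taking $K'=M'$, we see that $B$ is uniform exactly when its members have the same type over some $A$-conjugate of $M'$. By compactness, the union of a small chain of uniform sets is therefore uniform.

\emph{Claim.} If $B$ is uniform and $y\in Y$, there is a uniform $B'\supseteq B$ on which $f\mapsto fy$ is not constant.

Let $K$ witness uniformity, pick $f\in B$, and put $z=fy$. If some $\sigma\in\Aut(\U/K)$ moves $z$, take $B'=B\cup\{\sigma f\}$. Suppose instead that $\Aut(\U/K)$ fixes $z$. Since $z$ is not $A$-bounded, it is moved by some $\sigma$ that fixes a small model $K'\supseteq A$. Choose $\tau$ as in $(*)$. Then $\sigma'=\tau\sigma\tau^{-1}$ fixes $\tau K'$, and it moves $z$ because $\tau z=z$. Now $B'=B\cup\{\sigma'f\}$ proves the claim.

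Applying the claim to each $y\in Y$ in turn, we obtain a uniform $B$ on which none of the maps $f\mapsto fy$ is constant. After applying an automorphism over $A$, we may assume that the members of $B$ have the same type over $M'$. Take any $h\in B$. Every $f\in B$ is $\sigma h$ for some $\sigma\in\Aut(\U/M')$. If $hy$ came from $M'$ for some $y\in Y$, we would have $fy=hy$ for all $f\in B$, which is impossible.
\end{proof}

\begin{thm}[Finite supports]\label{support}
Let $N\prec\M$ be countable and $x\in F(N)$. The image of $x$ in $F(\M)$ is fixed by $\Autf(A)$ for some finite $A\subseteq N$.
\end{thm}
\begin{proof}
Write $N$ as an increasing union of finite sets $A_n$. By Remark \ref{countable}, it suffices to show that the image of $x$ in $F(\U)$ is $A_n$-bounded for some $n$. Suppose it is not.

Let $\lambda$ be an uncountable strong limit cardinal of cofinality $\omega$, larger than $|F(K)|$ for every countable $K$. Let $M$ be a special model of size $\lambda$ with $N\prec M\prec\U$. A special model remains special after naming finitely many elements, and special models are universal \cite[Sec.~5.1]{CK}. So every model of size $\lambda$ containing $A_n$ embeds in $M$ over $A_n$. Moreover, $M$ is the directed union of the Skolem hulls of its finite subsets. As $F$ is finitary,
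\[ |F(M)|\leq\lambda. \]

For each $n$, apply Proposition \ref{separation} repeatedly to get embeddings $h_{n,i}:M\to\U$ over $A_n$, for $i<\lambda$, such that the images of the maps $F(h_{n,i})$ pairwise meet only in $A_n$-bounded elements. These embeddings land in one model of size $\lambda$. Applying an automorphism over $A_n$, we may assume that they land in $M$.

For $s\in\lambda^\omega$, define embeddings $v_{s,n}:N\to M$ by
\[ v_{s,n}(a)=h_{n,s(n)}\,h_{n+1,s(n+1)}\cdots h_{m,s(m)}(a)\qquad\text{for large } m. \]
The right side stabilizes because $h_{m,i}$ fixes $A_m$. The map $v_{s,n}$ fixes $A_n$, and $v_{s,n}=h_{n,s(n)}v_{s,n+1}$.

Let $s\neq s'$ first differ at $n$. In $F(\U)$, the elements $v_{s,n}x$ and $v_{s',n}x$ are conjugates of $x$ over $A_n$, so they are not $A_n$-bounded. They lie in the images of $F(h_{n,s(n)})$ and $F(h_{n,s'(n)})$ respectively, so they are distinct. The common factor $h_{0,s(0)}\cdots h_{n-1,s(n-1)}$ extends to an automorphism of $\U$, so $v_{s,0}x\neq v_{s',0}x$ as well. Thus $|F(M)|\geq\lambda^{\omega}>\lambda$ by K\"onig's theorem, a contradiction.
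\end{proof}

\subsection{The Booleanization of the Scott topos}

\begin{con}[$q$]
By Theorem \ref{support}, $F(\M)$ is an object of $\Las(T)$ for every finitary $F$. The functor $q^*F=F(\M)$ preserves colimits and finite limits. It therefore defines a geometric morphism $q:\Las(T)\to\Sc(\Mod\,T)$.
\end{con}

\begin{con}[$P_A$ and $L_A$]\label{LA}
For finite $A\subseteq\M$, let $P_A(N)$ be the set of realizations of $\tp(A)$ in $N$. This functor is finitary. For countable $K\prec\M$, put
\[ L_A(K)=\{\,g\Autf(A)\in G/\Autf(A)\ :\ gA\subseteq K\,\}. \]
An embedding $K\to K'$ acts through any element of $G$ that extends it. The choice is irrelevant, since $\Aut(\M/K)\subseteq g\Autf(A)g^{-1}$ whenever $gA\subseteq K$.

Extend $L_A$ to $\Mod\,T$ by $\aleph_1$-directed colimits. Every embedding induces bijections between the fibres of the projection $L_A\to P_A$, $g\Autf(A)\mapsto g|_A$. Hence $L_A$ is finitary and preserves monomorphisms, as $P_A$ does. Finally, $q^*L_A=G/\Autf(A)$.
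\end{con}

\begin{rem}[Recognizing embeddings]\label{recognize}
Let $p$ be a geometric morphism. Suppose that every object of its domain is a quotient of some $p^*X$, and that every subobject of $p^*X$ comes from a subobject of $X$. Then $p$ is an embedding. Indeed, the surjective part of its image factorization is both localic and hyperconnected, and so is an equivalence \cite[A4.6]{Elephant}.
\end{rem}

\begin{thm}\label{boolean}
For every $T$, the morphism $q$ identifies $\Las(T)$ with the double negation subtopos of $\Sc(\Mod\,T)$. In particular, $\Las(T)$ depends only on the category $\Mod\,T$.
\end{thm}
\begin{proof}
Every object of $\Las(T)$ is a quotient of a coproduct of objects $q^*L_A$.

Let $F$ be finitary. Two embeddings of a countable model $K$ into $\M$ differ by an element of $G$, so each element of $F(K)$ determines an orbit of $F(\M)$. By Remark \ref{countable}, this gives a natural transformation from $F$ to the constant functor at $F(\M)/G$. If $Z\subseteq F(\M)$ is $G$-invariant, the preimage of $Z/G$ is a finitary subfunctor of $F$ whose value at $\M$ is $Z$. So $q$ is an embedding by Remark \ref{recognize}.

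If $F(\M)$ is empty, then $F$ vanishes on countable models and hence on all models. Thus $q$ is dense. The topos $\Las(T)$ is Boolean, and the only dense Boolean subtopos is that of double negation sheaves \cite[A4.5]{Elephant}.
\end{proof}

\section{Computing the Scott topos}\label{sec3}

Theorem \ref{boolean} describes a finitary functor on saturated models. Two elements of $F(N)$ might still be distinct and yet become equal in $F(\M)$. We now rule this out for a large class of theories.

\subsection{Invariant extensions}

\begin{defn}[Invariant extensions]\label{inv}
A global type is \emph{$\bar A$-invariant} if it is fixed by $\Aut(\U/\bar A)$. We say that $T$ \emph{has invariant extensions} if the following holds for all finite $A$ and all finite tuples $a,b$, with $a$ possibly empty: every $\bar A$-invariant global extension of $\tp(a/\bar A)$ is contained in an $\bar A$-invariant global extension of $\tp(ab/\bar A)$.
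\end{defn}

By compactness, the same then holds for countable tuples.

\begin{exa}[Stable theories]\label{stable}
In a stable theory, the $\bar A$-invariant global types are exactly the nonforking extensions of the types over $\bar A$, and these extensions are unique. So stable theories have invariant extensions.
\end{exa}

\begin{exa}[Ramsey structures]\label{ramsey}
Suppose that every type over a finite set $A$ has an $A$-invariant global extension. Then $\bar A$ is the definable closure of $A$, and $T$ has invariant extensions. Indeed, let $\pi$ be an invariant extension of $\tp(a/A)$, and choose an $Aa$-invariant extension $p_a$ of $\tp(b/Aa)$. Over any $C\supseteq A$, take $a'\models\pi|C$ and then $b'\models p_{a'}|Ca'$. The types $\tp(a'b'/C)$ define the required extension.

This applies when $T$ is $\omega$-categorical and its countable model $N$ is a Ramsey structure, in the sense that $\Aut(N)$ is extremely amenable \cite{KPT}. The open subgroup $\Aut(N/A)$ is then extremely amenable too \cite{BPT}. So it fixes some extension to $N$ of any given type over $A$, and this extension determines an $A$-invariant global type.
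\end{exa}

\begin{rem}\label{strong}
Let $T$ be $\omega$-categorical with invariant extensions, and let $A$ be finite.
\begin{enumerate}
\item Every model containing $A$ realizes every type over $\bar A$ in finitely many variables, because such a type is a class of an $A$-definable finite equivalence relation. By back and forth, any two countable models containing $A$ are isomorphic over $\bar A$.
\item Two countable tuples with the same type over $\bar A$ have the same type over some countable model containing $A$. It suffices to take a model that realizes an $\bar A$-invariant type over both tuples.
\end{enumerate}
\end{rem}

\begin{prop}[Finitary functors preserve monomorphisms]\label{mono}
Let $T$ be $\omega$-categorical with invariant extensions, let $F:\Mod\,T\to\Set$ be finitary, and let $N\prec N'$ be countable. Then $F(N)\to F(N')$ is injective.
\end{prop}
\begin{proof}
We build countable models $N_1\succ N$ and $N''\supseteq N_1\cup N'$ inside $\U$ such that $F(N)\to F(N_1)$ and $F(N_1)\to F(N'')$ are injective. This suffices, as their composite factors through $F(N')$. Write $N$ as an increasing union of finite sets $A_k$.

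\emph{Step 1: construction of $N_1$ and $N''$.} We choose increasing chains of countable models $M_k$ and $M'_k$, and an increasing chain of global types $\pi_k$ in variables indexed by $M_k$, such that:
\begin{itemize}
\item $\pi_k$ is $\bar A_k$-invariant, $M_k$ realizes $\pi_k|N$, and $A_k\subseteq M_k$;
\item $M_k\cup N'\subseteq M'_k$, and $M'_k$ is isomorphic to $M_{k+1}$ over $M_k$.
\end{itemize}
Let $\pi_0$ be an invariant extension of the type over $\bar A_0$ of a countable model containing $A_0$, and let $M_0$ realize $\pi_0|N$. Given $M_k$, choose any countable model $M'_k$ containing $M_k$, $N'$ and the earlier $M'_j$. The type $\pi_k$ is an $\bar A_{k+1}$-invariant extension of $\tp(M_k/\bar A_{k+1})$. Extend it to an $\bar A_{k+1}$-invariant extension $\pi_{k+1}$ of $\tp(M'_k/\bar A_{k+1})$. Then extend the tuple $M_k$ to a realization $M_{k+1}$ of $\pi_{k+1}|N$.

Put $N_1=\bigcup M_k$ and $N''=\bigcup M'_k$. Two elements of $F(N_1)$ with the same image in $F(N'')$ come from some $F(M_k)$ and become equal in $F(M'_k)$. They are then equal in $F(M_{k+1})$. So $F(N_1)\to F(N'')$ is injective.

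\emph{Step 2: local retractions of $N_1$ onto $N$.} Enumerate $N_1$ as $c_0,c_1,\dots$. An elementary map $h$ defined on $\bar A_k$ transports $\pi_k$ to a global type $h\pi_k$. By invariance, this type does not depend on how $h$ is extended to $\U$. We choose recursively:
\begin{itemize}
\item countable models $K_0\prec K_1\prec\cdots$;
\item integers $k_0<k_1<\cdots$ with $c_0,\dots,c_i\in M_{k_i}$;
\item an increasing chain of elementary maps $h_i:\bar A_{k_i}\to K_i^{\mathrm{eq}}$;
\item elements $e_j(c_l)\in K_{i+1}$ for $j,l\leq i$, such that $(e_j(c_0),\dots,e_j(c_i))$ realizes the restriction of $h_i\pi_{k_i}$ to $K_j$, in the variables indexed by $c_0,\dots,c_i$.
\end{itemize}
Start with $K_0=N$ and $h_0$ the inclusion. At stage $i$, the missing elements $e_j(c_l)$ exist by saturation, because $h_i\pi_{k_i}$ extends the earlier transported types. By Remark \ref{strong}(1), we can choose $h_{i+1}$ so that its image contains any prescribed element of $K_i$. Let $K_{i+1}$ be a countable model containing everything chosen so far.

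With suitable bookkeeping, $h=\bigcup h_i$ is an isomorphism from $N$ onto $\bigcup K_i$. Each $e_j$ is an embedding of $N_1$ into $\bigcup K_i$. If $n\in N$ and $h(n)\in K_j$, then the formula $x_n=h(n)$ belongs to $h_i\pi_{k_i}$ for large $i$, so $e_j(n)=h(n)$. Therefore $h^{-1}e_j:N_1\to N$ is the identity on the submodel $h^{-1}K_j$.

These submodels form a chain with union $N$. Any two elements of $F(N)$ thus come from some $h^{-1}K_j$, and $F(h^{-1}e_j)$ recovers them from their images in $F(N_1)$. So $F(N)\to F(N_1)$ is injective.
\end{proof}

\subsection{From Lascar to Scott}

\begin{thm}[The Scott topos is the Lascar topos]\label{compute}
Let $T$ be a reduct of an $\omega$-categorical theory $T^+$ with invariant extensions. Then $q:\Las(T)\to\Sc(\Mod\,T)$ is an equivalence. Explicitly, for finitary $F$ and countable $N\prec\M$, the map $F(N)\to F(\M)$ is a bijection onto
\[ \{\,x\in F(\M) : x \text{ is fixed by } \Autf(A) \text{ for some finite } A\subseteq N\,\}. \]
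\end{thm}
\begin{proof}
The explicit description shows that $q^*$ is conservative, and an embedding with conservative inverse image is an equivalence. So we prove the description.

Since $T$ is $\omega$-categorical, $N$ is the reduct of a countable $N^+\models T^+$. Let $N\prec N'\prec\M$ be countable. By compactness and $\aleph_1$-saturation, there is a countable $M^+\succ N^+$ whose reduct $M$ satisfies $N'\prec M\prec\M$. Apply Proposition \ref{mono} to the composite of $F$ with the reduct functor. It shows that $F(N)\to F(M)$ is injective. As $N'$ was arbitrary, $F(N)\to F(\M)$ is injective. Its image lies in the displayed set by Theorem \ref{support}.

Conversely, let $x$ be fixed by $\Autf(A)$, with $A\subseteq N$. Choose $M^+$ as above so that $x$ comes from $F(M)$. By Remark \ref{strong}(1), there is an isomorphism $r:M^+\to N^+$ over the closure $\bar A$ computed in $T^+$. By Remark \ref{strong}(2), the tuples $M^+$ and $r(M^+)$ have the same type over a countable model of $T^+$ containing $A$.

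Pass to reducts, and realize the type of this model over $M$ by some $K\prec\M$. Then $r$ extends to an automorphism $\sigma\in\Aut(\M/K)\subseteq\Autf(A)$. Hence $x=\sigma x$ comes from $F(\sigma M)=F(N)$.
\end{proof}

\subsection{Which theories are recovered}

\begin{rem}[$G$-finiteness]\label{gfinite}
Call $T$ \emph{$G$-finite} if all its Lascar groups over finite sets are finite. For $\omega$-categorical $T$, this holds exactly when each $\Autf(A)$ contains $\Aut(\M/B)$ for some finite $B$.

Indeed, suppose that $\Autf(A)$ contains $\Aut(\M/B)$. By normality, its cosets in $\Aut(\M/A)$ are unions of double cosets of $\Aut(\M/B)$, and there are finitely many of those. Conversely, by Newelski's theorem \cite{Newelski}, a Lascar group of size less than $2^{\aleph_0}$ coincides with the Kim--Pillay group. A finite one is therefore $\Aut(\bar A/A)$, so that $\Autf(A)=\Aut(\M/\bar A)$ and $\bar A$ is definable over a finite set. In particular, our definition agrees with Lascar's.
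\end{rem}

\begin{thm}[The counit]\label{counit}
For every $T$, the following are equivalent:
\begin{enumerate}
\item $T$ is $\omega$-categorical and $G$-finite;
\item $\epsilon^*$ is an equivalence between $\Set[T]$ and the category of finitary functors $\Mod\,T\to\Set$ that preserve monomorphisms.
\end{enumerate}
Both follow from the next condition, and they are equivalent to it when $T$ is as in Theorem \ref{compute}:
\begin{enumerate}
\item[(3)] $\epsilon:\Sc(\Mod\,T)\to\Set[T]$ is an equivalence.
\end{enumerate}
\end{thm}
\begin{proof}
\emph{Either of (2) and (3) implies (1).} In both cases $\epsilon^*$ is fully faithful, and its essential image contains the functors of Construction \ref{LA}. The inclusion of $P_A$ in a product of sorts then comes from $\Set[T]$. So $P_A$ is a union of definable sets, which means that $\tp(A)$ is isolated. By the Ryll-Nardzewski theorem, $T$ is $\omega$-categorical.

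Likewise, $L_A$ is covered by definable sets. So every element of $L_A(\M)=G/\Autf(A)$ is fixed by the pointwise stabilizer of a finite set, and $T$ is $G$-finite by Remark \ref{gfinite}.

\emph{(1) implies that $\epsilon\circ q$ is an equivalence.} Under (1), the topology on $G$ is that of pointwise convergence. Hence every object of $\Las(T)$ is covered by sets $D(\M)$ with $D$ definable. By $\omega$-categoricity, the invariant subsets of $D(\M)$ correspond bijectively to the definable subsets of $D$. Since every $X\in\Set[T]$ is covered by definable sets, its subobjects correspond bijectively to those of $q^*\epsilon^*X$. So $\epsilon\circ q$ is a surjection, and it is an embedding by Remark \ref{recognize}. In particular, (1) implies (3) whenever $q$ is an equivalence.

\emph{(1) implies (2).} Let $F$ be finitary and preserve monomorphisms, and let $N\prec\M$ be countable. We claim that $F(N)\subseteq F(\M)$ consists of the elements fixed by $\Aut(\M/B)$ for some finite $B\subseteq N$.

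An element of $F(N)$ is fixed by some $\Autf(A)$ with $A\subseteq N$. This group contains some $\Aut(\M/B)$, and by normality we may move $B$ into $N$ over $A$. Conversely, let $x$ be fixed by $\Aut(\M/B)$, with $B\subseteq N$. It comes from a countable model containing $B$, and an automorphism over $B$ carries that model onto $N$. This proves the claim.

It follows that an equivariant map between the values at $\M$ of two such functors extends uniquely to a natural transformation. So $q^*$ is fully faithful on these functors. Each $\epsilon^*X$ is one of them, because the diagonal of $X$ is complemented in the Boolean topos $\Set[T]\simeq\Las(T)$. Since $q^*\epsilon^*$ is an equivalence, (2) follows.
\end{proof}

\begin{cor}
Let $T$ be stable, or a reduct of the theory of an $\omega$-categorical Ramsey structure. The counit at $\Set[T]$ is an equivalence if and only if $T$ is $\omega$-categorical and $G$-finite.
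\end{cor}
\begin{proof}
Combine Theorem \ref{counit} with Examples \ref{stable} and \ref{ramsey}.
\end{proof}

\begin{ach}
We have not proved that (1) implies (3) for all theories. By Theorem \ref{counit}, what remains open is exactly whether every finitary functor on the models of an $\omega$-categorical $G$-finite theory preserves monomorphisms.
\end{ach}

\section{The failure of idempotency}\label{sec4}

\subsection{The unit at a category of models}

The Scott adjunction would be idempotent if and only if $\eta$ were an equivalence at every category of points. Infinite Lascar groups obstruct the counit, but they need not obstruct the unit.

\begin{prop}
If $T$ is $\omega$-categorical with invariant extensions, then the unit $\Mod\,T\to\pt\,\Sc(\Mod\,T)$ is an equivalence. Hence two such theories have equivalent categories of models if and only if their Lascar topoi are equivalent.
\end{prop}
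\begin{proof}
Let $\sigma\in G$ fix $\bar A$. By Remark \ref{strong}(2), $\sigma$ agrees with an element of $\Autf(A)$ on a countable model containing $A$. So $\Autf(A)=\Aut(\M/\bar A)$.

Therefore $\Las(T)$ is generated by the transitive $G$-sets of elementary maps $\bar A\to\M^{\mathrm{eq}}$. Their morphisms correspond, contravariantly, to elementary maps between the sets $\bar A$. By the comparison lemma, these $G$-sets form an atomic site for $\Las(T)$. Its points are the directed unions of sets $\bar A$ that have the extension property. By the Tarski--Vaught test and Remark \ref{strong}(1), these are exactly the structures $N^{\mathrm{eq}}$ with $N\models T$. Under the equivalence of Theorem \ref{compute}, the unit is $N\mapsto N^{\mathrm{eq}}$.
\end{proof}

The counterexample is the non-$G$-compact theory of Casanovas, Lascar, Pillay and Ziegler \cite{CLPZ}.

\begin{con}[The circles]
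For each $n\geq3$, take a sort $\mathbb Q/\mathbb Z$ with its cyclic order and the rotation $r_n(x)=x+1/n$. Let $T$ be the theory of the disjoint union of these sorts. It is $\omega$-categorical and eliminates quantifiers, so $\Set[T]$ is Boolean and coherent. An automorphism of $\M$ is an arbitrary family of automorphisms of the sorts. We regard $r_n$ as an element of $G$ that acts trivially on the other sorts.
\end{con}

\begin{thm}[The Scott adjunction is not idempotent]
For the theory of the circles, the unit $\Mod\,T\to\pt\,\Sc(\Mod\,T)$ is not full.
\end{thm}
\begin{proof}
First we show that $r_n\in\Autf(A)$ if $A$ does not meet the $n$-th sort. Fix $a$ in that sort, and choose four copies $I_0<J<I_1<J'$ of the order $\mathbb Q$ in the arc from $a$ to $r_na$. The union of the rotations of any one of them, say $I$, is an elementary substructure $K(I)$ of the sort.

The sets $I_0$ and $I_1$ lie in the same gap of $K(J')$. The sets $I_1$ and $r_nI_0$ lie in the same gap of $K(J)$. By quantifier elimination, there are automorphisms $\sigma_1$ and $\sigma_2$ of the sort, fixing $K(J')$ and $K(J)$ respectively, such that $\sigma_2\sigma_1$ agrees with $r_n$ on $K(I_0)$. So $r_n$ is a product of three automorphisms, each fixing a submodel that contains $A$.

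Let $g_k\in G$ act as $r_n^{\lfloor n/2\rfloor}$ on the sorts $n\geq k$, and trivially on the others. We show that $g_k\notin\Autf(\emptyset)$. An automorphism that fixes a submodel fixes an orbit of each $r_n$. So it moves every point of the $n$-th sort by less than one step of $r_n$. A product of $m$ such automorphisms moves points by fewer than $m$ steps, while $g_k$ moves them by $\lfloor n/2\rfloor$ steps for all large $n$.

Now let $F$ be finitary and $x\in F(\M)$. By Theorem \ref{support}, $x$ is fixed by some $\Autf(A)$. By the first paragraph, $g_k^{-1}g_l\in\Autf(A)$ for all large $k$ and $l$. So the sequence $g_kx$ is eventually constant. Its eventual value $\theta_F(x)$ is natural in $F$, and $\theta$ is thus an endomorphism of the point $\eta(\M)$.

On each sort, $\theta$ is the identity. If $\theta$ came from an embedding $\M\to\M$, that embedding would therefore be the identity. But $\theta$ moves the trivial coset in $L_\emptyset(\M)=G/\Autf(\emptyset)$.
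\end{proof}

\subsection{Back to dimension zero}

The extra objects $L_A$ of the Scott topos are covering spaces. These already occur over posets, and they answer Henry's question.

\begin{prop}
There is a poset with directed suprema whose Scott topos is not localic.
\end{prop}
\begin{proof}
Take Johnstone's poset \cite{Johnstone}, $J=\mathbb N\times(\mathbb N\cup\{\infty\})$. Here $(m,n)\leq(m',n')$ if either $m=m'$ and $n\leq n'$, or $n'=\infty$ and $n\leq m'$.

Put $F(p)=\mathbb Z/2$ for all $p$. Let $F(p\leq p')$ add $1$ if the first coordinates of $p$ and $p'$ differ, and add $0$ otherwise. The first coordinates can differ only when $p'$ is maximal, so $F$ is a functor. It is finitary because all its maps are bijections.

The subterminal objects of $\Sc(J)$ are the Scott open sets. A nonempty one contains points $(m_1,n_1)$ and $(m_2,n_2)$, with finite coordinates, such that $m_2>m_1,n_1$. Choose $m_3>m_2,n_2$. The values $s_i$ of a section of $F$ at the points $(m_i,\infty)$ would satisfy
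\[ s_2=s_1+1,\qquad s_3=s_1+1,\qquad s_3=s_2+1, \]
which is impossible. So $F$ is nonzero but receives no map from a nonzero subterminal object.
\end{proof}

\end{document}
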